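\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bu{\mathbf{u}}
\def\sset{\subseteq}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{Congruence subgroups and Cremona special point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coble discovered that the ten nodes of a rational plane sextic, and
the ten nodes of a quartic symmetroid, have finite orbits under
infinite Coxeter groups of Cremona transformations.  These examples
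belong to the root systems $E_8$ and $E_7$.  We supply the one for
$E_6$: the ten common chords of two twisted cubics, regarded as points
of $\P^2\times\P^2$.  We also classify the unnodal point sets of
indefinite type in $\P^2$, $\P^3$ and $\P^2\times\P^2$ that are fixed
by the level two congruence subgroup.  They are the sets of double
points of quadric sections, and they have at most ten points.  The
group theory behind this is that, for any number of points, the
congruence subgroup is normally generated by one involution.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
The congruence subgroups that act on Enriques surfaces first appeared
in Coble's work \cite{Coble} on two remarkable sets of ten points, one
in $\P^2$ and one in $\P^3$.  Our purpose is to find the third member
of this family, in $\P^2\times\P^2$, and to determine all the point
sets in these three spaces on which such a group acts.  We work
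over~$\C$.  Throughout, $Z=(\P^{q-1})^{p-1}$ and $L$ are as in one row
of the following table.  Here $z=\dim Z$ and $d=L^z$, so that
$-K_Z=(z-1)L$ and $h^0(L)=d+z-1$.
$$
\begin{array}{cccccc}
Z&L&(p,q)&z&d&E\\
\hline
\P^2&\cO(3)&(2,3)&2&9&E_8\\
\P^3&\cO(2)&(2,4)&3&8&E_7\\
\P^2\times\P^2&\cO(1,1)&(3,3)&4&6&E_6
\end{array}
$$

Let $\bx=(x_1,\dots,x_n)$ be distinct points of $Z$, taken up to
projective transformations of the factors, and let $Z_\bx$ be their
blowup.  Its Picard group $P_n$ has a basis consisting of the
hyperplane classes $h_i$ of the factors and the exceptional classes
$e_j$.  It carries the inner product
$$
h_i\cdot h_j=q-1-\delta_{ij},\qquad h_i\cdot e_j=0,\qquad
e_i\cdot e_j=-\delta_{ij}.
$$
The class $\kappa=\kappa_n=L-\sum e_j$ has norm $d-n$.  It is
orthogonal to
$$
e_j-e_{j+1},\qquad h_{p-1}-e_1-\dots-e_q,\qquad
\hbox{and (when $p=3$)}\quad h_1-h_2.
$$
These are simple roots for the Coxeter group $W_{pqr}$, $r=n-q$, whose
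diagram has arms of lengths $p,q,r$, counting the branch node in each.
The diagram is $E$ when $n=d-1$, affine when $n=d$, and indefinite
when $n>d$.  We write $W_n$ for $W_{pqr}$, enlarged in the case of
$\P^2\times\P^2$ by the diagram automorphism exchanging the first two
arms.  A {\it root} is an image of a simple root under~$W_n$.

We call $\bx$ {\it unnodal} if no root is effective on $Z_\bx$.
Following Coble and Mukai \cite{DO,Mukai}, $W_n$ acts on the unnodal
sets by Cremona transformations, as we recall in
section~\ref{sec-group}.  One says that $\bx$ is {\it Cremona special}
if $W_n$ is infinite and the orbit of $\bx$ is finite.  A finite index
subgroup of $W_n$ then acts faithfully on $Z_\bx$ by
pseudo-automorphisms, meaning birational maps that are isomorphisms in
codimension one.

The {\it level two subgroup} $W_n(2)$ is the kernel of the action on
$P_n/2P_n$.  For $n\geq d-1$ there is an orthogonal decomposition
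\begin{equation}
\label{eq-splitting}
P_n=E\oplus\Z\kappa_{d-1}\oplus\Z e_d\oplus\dots\oplus\Z e_n ,
\end{equation}
and $W_{d-1}$ is the full isometry group of the root lattice $E$.  So
$W_n(2)$ contains the isometry $\beta$ that negates $E$ and fixes the
other summands.  We call its conjugates {\it Bertini involutions}.
(In $\P^3$ they are classically named for Kantor.)

\begin{theorem}[Generation]
\label{thm-generation}
For every $n\geq d-1$, the Bertini involutions generate $W_n(2)$.
\end{theorem}

To describe the fixed points of this group, write $A_\bx$ for the
space of sections of $L$ vanishing on $\bx$.  We regard sections of
powers of $L$ as functions on the affine cone over $Z$, and take their
differentials there.  Adapting a word of Cayley's \cite{Cayley}, we
call $\bx$ {\it dianodal} if there is some
$$
F\in H^0(2L),\qquad F\notin A_\bx\cdot H^0(L),
$$
whose differential at each point of $\bx$ equals that of some member
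of $A_\bx$.  Geometrically, $\bx$ consists of singular points of a
quadric section of $Z\cap\langle\bx\rangle$, where $\langle\bx\rangle$
is the linear span of $\bx$ in the embedding given by $L$.  When
$A_\bx=0$ it just says that $\bx$ lies in the singular locus of a
sextic curve, a quartic surface, or a threefold of bidegree $(2,2)$.

\begin{theorem}[Classification]
\label{thm-classification}
Suppose $\bx$ is an unnodal set of $n>d$ points of $Z$.  Then
\begin{enumerate}
\item
\label{item-iff}
$W_n(2)$ fixes $\bx$ if and only if $\bx$ is dianodal.
\item
\label{item-ten}
If these conditions hold then $n\leq10$.
\end{enumerate}
\end{theorem}

The chords of a twisted cubic $T\sset\P^3$ are parametrized by
$\Sym^2T=\P^2$.  It is classical that two general twisted cubics have
ten chords in common.

\begin{theorem}[The ten chords]
\label{thm-chords}
Let $T,T'$ be general twisted cubics in $\P^3$.  Then their common
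chords form an unnodal dianodal set of ten points in
$\Sym^2T'\times\Sym^2T=\P^2\times\P^2$.  In particular they are
Cremona special, with Coxeter group $W_{337}$.  These sets have nine
moduli.
\end{theorem}

\begin{remarks}
(a) Coble's sets are the nodes of a general rational sextic and of a
general quartic symmetroid.  They are unnodal; see \cite{DO} and
\cite[\S3]{CaD}.  By taking subsets of these and of the ten chords, we
see that in all three spaces the indefinite types with a
$W_n(2)$-fixed set are exactly those with $d<n\leq10$.

(b) In $\P^3$ the quartic need not be a symmetroid.  Any ten nodes of
an irreducible quartic are Cremona special, provided they are unnodal.

(c) Cantat and Dolgachev \cite{CaD} classified all the Cremona special
sets in the plane, and pointed out that their methods do not extend to
higher dimensions.  We do not use their classification, and we do not
obtain its full analogue.  We have not been able to classify the finite
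orbits in $\P^3$ or $\P^2\times\P^2$ whose stabilizers fail to contain
$W_n(2)$.
\end{remarks}

For ten points in the plane, theorem~\ref{thm-generation} goes back to
Coble and was proven by Looijenga and Cossec--Dolgachev
\cite[\S2.10]{CD}.  They also proved a related theorem for $W_{246}$,
using a different congruence subgroup and three classes of
involutions.  Allcock \cite{Allcock} replaced the computations in both
by arguments about hyperbolic polyhedra of finite volume.  Our proof
needs no finite volume hypothesis.  It uses instead a standard device
of Tits: one identifies a group by showing that a complex it acts on is
simply connected.  The search for Cremona special sets in products of
projective spaces was begun by Dolgachev \cite{Dolgachev}, and we know
of no earlier example of indefinite type with $p,q,r\geq3$.  The
correspondence between rational sextics and pairs of twisted cubics is
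classical, as is the relation of the ten chords to the symmetroid;
see \cite{Coble,Coble-book}.  What we add is the action of $W_{337}$.

\section{The level two subgroup}
\label{sec-group}

\noindent
We begin with the Cremona action.  Put $x_1,\dots,x_q$ at the
coordinate points of every factor.  Their blowup is a toric variety.
Its torus consists of the $p\times q$ matrices with nonzero entries,
modulo rescaling of rows and columns: a point of $Z$ gives the matrix
whose rows are its coordinate vectors, followed by a row of ones.  The
$pq$ boundary divisors correspond to the matrix entries, and have
classes
$$
D_{pj}=e_j,\qquad D_{ij}=h_i+e_j-(e_1+\dots+e_q)\quad(i<p).
$$
Permuting rows, permuting columns, and transposing when $p=q$, all
permute these divisors.  So these maps are isomorphisms away from the
torus orbits of codimension${}\geq2$.  We call them, and the
renumberings of the points, {\it moves}.  For example, exchanging the
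first and last rows gives
\begin{equation}
\label{eq-cremona}
\xi\mapsto1/\xi\quad\hbox{if $p=2$},\qquad\qquad
(\xi,\eta)\mapsto(1/\xi,\eta/\xi)\quad\hbox{if $p=3$},
\end{equation}
where division is coordinatewise.

If $\bx$ is unnodal then its remaining points lie in the torus, so
every move applies to it.  The moves act on $P_n$ by generators of
$W_n$, and therefore preserve unnodality.  A sequence of moves acting
trivially on $P_n$ preserves each $|h_i|$ and $e_j$, so it is a
projective equivalence.  This defines the action of $W_n$, together
with pseudo-isomorphisms $Z_\bx\dashrightarrow Z_{w\bx}$ inducing
$w\in W_n$.  All roots are $W_{pqr}$-equivalent.  So $\bx$ is unnodal
just if no sequence of moves from $W_{pqr}$ leads to $q$ points on a
hyperplane of one factor.

The rest of this section is about lattices.  We write $S_n\sset
W_n(2)$ for the normal subgroup generated by the Bertini involutions,
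and $\cE_n$ for the $W_n$-orbit of $e_n$.  Since $e_n$ has inner
product $1$ with the last simple root and $0$ with the others, its
stabilizer is $W_{n-1}$ for $n\geq d$, by \cite[V.4]{Bourbaki}.

Norms of elements of $V_n:=P_n/2P_n$ are well-defined modulo~$4$.  A
vector $c\in V_n$ is {\it characteristic} if $c\cdot v\equiv v\cdot v$
mod~$2$ for all $v$.  By \eqref{eq-splitting}, $\kappa$ is one.  We
define a $2$-dimensional simplicial complex $\Omega_n$.  Its simplices
are the sets of at most three mutually orthogonal vectors of $V_n$,
each of norm $-1$ mod~$4$, whose sum is not characteristic.  The last
condition is the same as saying that their span contains no
characteristic vector.  The link of the vertex $e_n$ is
$\Omega_{n-1}$.

\begin{lemma}[Coning]
\label{lem-cone}
Suppose $n>d$.  Let $\Sigma$ be either a pair of vertices of
$\Omega_n$, or the vertex set of a path of length $1$, $2$ or $3$.  If
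the span of $\Sigma$ contains no characteristic vector, then some
vertex $w\notin\Sigma$ forms a simplex with every vertex and edge
contained in~$\Sigma$.
\end{lemma}

\begin{proof}
The bilinear form on $V_n$ is nondegenerate, except that for $\P^3$
its radical is spanned by $h_1$, of norm~$2$.  We work modulo this
radical, and obtain a nondegenerate space whose only characteristic
vector is $\kappa$.  Its dimension $N$ is $n+1$, $n$ or $n+2$ in the
three cases.  So $N\geq9$ and $\kappa^2\equiv N$ mod~$2$.

Let $U$ be the span of $\Sigma$ and $\kappa$, and write $\rk$ for the
rank of the bilinear form on a subspace.  Since $U$ and $U^\perp$ have
the same radical,
$$
\rk U^\perp=N-2\dim U+\rk U.
$$
For a pair this is at least~$4$.  For a path we have $\dim U\leq5$ and
$\rk U\geq2$, with $\rk U\geq3$ if $N$ is odd.  So $\rk U^\perp\geq2$,
and $\rk U^\perp\geq4$ if $N\geq11$.

The vectors $w\perp\Sigma$ with $w\cdot\kappa=1$ form a coset of
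$U^\perp$, nonempty by hypothesis.  Call $w$ a candidate if it also
has norm $-1$ mod~$4$.  For $\P^3$ every member of the coset has a
unique lift that is a candidate.  In the other cases the candidates
are the zeros of a quadratic function with nonzero polar form, so they
make up at least a quarter of the coset.  The proportion of the coset
lying in $U$ is at most $2^{-\rk U^\perp}$.  Any candidate outside $U$
has the required property.

This leaves only a path, with $Z=\P^2\times\P^2$ and $n\leq8$.  In this
case any candidate works.  We cannot have $w=\kappa$, or $w=\kappa+v$
with $v\in\Sigma$, because $w$ is orthogonal to a neighbor of $v$ in
$\Sigma$.  And $\kappa$ is not a sum of three orthogonal vertices,
because its norm is $-1$ or~$-2$.
\end{proof}

\begin{lemma}
\label{lem-simply-connected}
If $n>d$ then $\Omega_n$ is connected and simply connected.
\end{lemma}

\begin{proof}
We continue to work modulo the radical.  By lemma~\ref{lem-cone}, two
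vertices have a common neighbor unless their sum is $\kappa$.  There
are more than two vertices, so $\Omega_n$ is connected.

Next we show that every $3$-cycle $v_0v_1v_2$ is null-homotopic.  We
may suppose $v_0+v_1+v_2=\kappa$.  Cone off the edge $v_0v_1$ by a
vertex $a$.  The path $av_1v_2$ lies in $v_0^\perp$, which does not
contain $\kappa$, so it can be coned off by a vertex $b$.  Our cycle
is now homotopic to the $4$-cycle $v_0abv_2$.  This lies in
$v_1^\perp$, so it can be coned off too.

Finally, suppose $\dots v_{-1}v_0v_1v_2v_3\dots$ is a shortest
essential cycle.  We have $v_i\cdot v_{i+2}=1$ for every $i$.
Otherwise $v_i$ and $v_{i+2}$ would be adjacent, their sum being
orthogonal to $v_{i+1}$, and we could shorten the cycle.  Also,
$\kappa=c_0v_0+\dots+c_3v_3$ for some $c_i\in\F_2$, or else coning off
$v_0v_1v_2v_3$ would shorten it.  Pairing with $v_1$ and $v_2$ gives
$c_1+c_3=c_0+c_2=1$.  Adjacent vertices do not sum to $\kappa$, so
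$v_0+v_3=\kappa$.  A similar pairing with $v_0$ and $v_1$ shows that
$\kappa$ is not in the span of $v_{-1},v_0,v_1$.  So we may replace
$v_0$ by a cone point $w$ for this path.  The result is another
shortest essential cycle, so $w+v_3=\kappa$ also.  This is absurd,
because $w\perp v_0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-generation}]
The main step is to prove, by induction on $n$, that
\begin{equation}
\label{eq-bijection}
\hbox{reduction mod $2$ maps $S_n\backslash\cE_n$ bijectively to the
vertices of $\Omega_n$.}
\end{equation}
For $n=d-1$, the set $\cE_n$ consists of the $\kappa+\alpha$ with
$\alpha$ a root of $E$.  Every class of $E/2E$ that has norm $2$
mod~$4$ and is not in the radical contains exactly one pair
$\pm\alpha$ of roots.  (There are $120$, $63$ or $36$ such classes.)
This proves \eqref{eq-bijection}, and shows that
$W_{d-1}(2)=\{1,\beta\}$.

For $n=d$, the vector $f=\kappa_d$ is null, and $W_d$ contains the
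translations
\begin{equation}
\label{eq-translation}
T_a(c)=c+(c\cdot f)a-\bigl(c\cdot a+\tfrac12a^2(c\cdot f)\bigr)f,
\qquad a\in E.
\end{equation}
The vectors of norm $-1$ having inner product $1$ with $f$ are the
$T_a(e_d)$, so these form $\cE_d$.  The same formula identifies the
vertices of $\Omega_d$ with $E/2E$.  Since $S_d$ contains
$[T_a,\beta]=T_{2a}$, we get \eqref{eq-bijection} again.

Now suppose $n>d$.  Call two members of $\cE_n$ adjacent if they are
$W_n$-equivalent to the pair $e_n,e_{n-1}$.  This makes $\cE_n$ into a
connected graph, because $W_{n-1}$ and the transposition of that pair
generate $W_n$.  The neighbors of $e_n$ form $\cE_{n-1}$.  By
\eqref{eq-bijection} for $n-1$, and the normality of $S_n$, the graph
$S_n\backslash\cE_n$ is a covering space of the $1$-skeleton of
$\Omega_n$.  By \eqref{eq-bijection} for $n-2$, the boundary of every
$2$-simplex lifts to a closed path.  So
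lemma~\ref{lem-simply-connected} shows that the covering has
degree~$1$.

It follows that any element of $W_n(2)$ fixes $e_n$ after
multiplication by an element of $S_n$.  It then lies in $W_{n-1}(2)$,
which is $S_{n-1}$ by induction.
\end{proof}

\section{Preparation for the classification}
\label{sec-preparation}

\noindent
In this section we work out when a single Bertini involution fixes a
point set.  We write $B_\bx$ for the space of sections of $2L$ that
are singular at every point of $\bx$.  So $A_\bx=H^0(Z_\bx,\kappa)$
and $B_\bx=H^0(Z_\bx,2\kappa)$.

\begin{lemma}
\label{lem-sections}
Suppose $\bu$ is an unnodal set of $d-1$ points, $x\in\bu$, and
$\bu'=\bu-\{x\}$.
\begin{enumerate}
\item
\label{item-A}
$A_{\bu'}$ maps isomorphically to the cotangent space of the cone at a
point over $x$.  So $\dim A_{\bu'}=z+1$, $\dim A_\bu=z$, and a basis
of $A_\bu$ gives local coordinates on $Z$ at $x$.
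\item
\label{item-B}
$B_\bu=\Sym^2A_\bu\oplus\C g$, where $g$ is algebraically independent
of $A_\bu$.
\item
\label{item-Bprime}
$B_{\bu'}=\Sym^2A_{\bu'}\oplus\C g$ and
$B_\bu\cap\Sym^2A_{\bu'}=\Sym^2A_\bu$.
\item
\label{item-ideal}
If $A'\sset A_\bu$ is a subspace then $B_\bu\cap\bigl(A'\cdot
H^0(L)\bigr)=A'\cdot A_\bu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x=x_1$.  The class $\kappa-e_1$ is a root of $E$, so it is not
effective.  Therefore the map in \eqref{item-A} is injective, and
$\dim A_{\bu'}\geq h^0(L)-(d-2)=z+1$ shows that it is bijective.

So $A_\bu$ restricts to a system of homogeneous coordinates on the
exceptional divisor over $x$.  The kernel of the restriction of
$B_\bu$ to this divisor is $H^0(2\kappa-e_1)$.  This is spanned by one
section $g$, because $2\kappa-e_1=\beta e_1$ lies in $\cE_{d-1}$.  A
polynomial relation among $g$ and $A_\bu$ could be taken homogeneous
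and not divisible by $g$, and would then restrict to a relation among
the coordinates.  This proves \eqref{item-B}.  By \eqref{item-A},
$\Sym^2A_{\bu'}$ surjects to the $1$-jets at $x$, with kernel
$\Sym^2A_\bu$.  This gives \eqref{item-Bprime}.  For
\eqref{item-ideal}, let the $a_i$ be a basis for $A'$.  Their
differentials are independent at each point of $\bu$, so $\sum a_ib_i$
is singular there only if all the $b_i$ vanish there.
\end{proof}

Let $a_1,\dots,a_z$ be a basis for $A_\bu$, and let $J_\bu$ be the
Jacobian determinant of $a_1,\dots,a_z,g$ on the cone.  It is a
section of $K+(z+2)\kappa=3\kappa$ on $Z_\bu$, and is nonzero by
\eqref{item-B}.  In $\P^3$ it defines Cayley's dianodal surface.  For
general points of $\P^2$ or $\P^3$ the next lemma is classical, as is
the method of following an elliptic curve through the moves
\cite{Coble-book,DO}.

\begin{lemma}[The fixed points of $\beta$]
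\label{lem-bertini}
Suppose $\bx$ is unnodal, and $\bu$ consists of its first $d-1$
points.
\begin{enumerate}
\item
\label{item-J-suffices}
If $J_\bu$ vanishes at every point of $\bx-\bu$, then $\beta$
fixes~$\bx$.
\item
\label{item-J-necessary}
If $\beta$ fixes $\bx$ and $y\in\bx-\bu$, then either $A_\bu$ vanishes
at $y$, or some member of $B_\bu-\Sym^2A_\bu$ is singular at~$y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W_{d-1}$ is finite, the unnodal sets $\bu$ form an open subset
$M$ of a torus.  Let $M'$ be the variety of pairs $(\bu,y)$ with
$\bu\in M$ and $y$ on none of the divisors with class in $\cE_{d-1}$.
Then $W_{d-1}$ acts regularly on $M$ and $M'$, and $M'$ contains every
unnodal set of $d$ points.

First suppose $\bu$ is general.  A general hyperplane in $A_\bu$ cuts
out a smooth curve $D\sset Z_\bu$ of genus~$1$, and $\bu$ is a general
set of points on a general curve section of $Z$.  Write
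$\phi:P_{d-1}\to\Pic D$ for restriction.  Then $\phi(c)$ has degree
$c\cdot\kappa$, so $\phi(\kappa)$ is the class of a point $o$.  Each
divisor in $\cE_{d-1}$ meets $D$ once, and these points are distinct.
Indeed, $\phi$ does not kill a given class involving some $e_j$, by
generality.  Nor does it kill $h_1-h_2$, for then the linear span of
$D$ would contain a Veronese surface lying in $Z$.  So at each stage
of a sequence of moves, $D$ misses the torus orbits of
codimension${}\geq2$, and is carried along together with $\phi$.

Now, $\phi$ determines the map $D\to Z$ and the points $\bu$, up to
projective equivalence.  If $\iota$ is the inversion of $D$ about $o$,
then $\iota^*\phi=\phi\beta$.  So $\beta$ fixes $\bu$, and the
resulting pseudo-automorphism $\beta_\bu$ of $Z_\bu$ acts on $D$ by
$\iota$.  Therefore it preserves the functions $a_i/a_j$.  It also
preserves $g/a_j^2$, whose restriction to $D$ has at worst a double
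pole at $o$ and no others.  By continuity, $\beta$ fixes every $\bu\in
M$ and $\beta_\bu$ always preserves these functions.  In particular,
$\beta$ fixes $\bx$ just if $\beta_\bu$ fixes each point of $\bx-\bu$.

Return to general $\bu$.  The divisor $J_\bu=0$ has degree $3$ on $D$,
so it meets $D$ exactly in the three fixed points of $\iota$ other
than $o$.  None of its components has degree $0$ on $D$, because the
class $c$ of such a component would lie in $E$, making both $c$ and
$\beta c=-c$ effective.  So every component is swept out by these
points, and is fixed pointwise by $\beta_\bu$.  Since $J_\bu\neq0$ for
every $\bu\in M$, each component of the hypersurface $J=0$ in $M'$
dominates $M$.  So $\beta$ fixes this whole hypersurface, proving
\eqref{item-J-suffices}.

For \eqref{item-J-necessary}, suppose $a_1(y)\neq0$.  If
$J_\bu(y)\neq0$ then the invariant functions $a_i/a_1$ ($i>1$) and
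$g/a_1^2$ are local coordinates at the fixed point $y$, forcing
$\beta_\bu=1$.  So $J_\bu(y)=0$.  The $da_i$ are independent at $y$,
by lemma~\ref{lem-sections}\eqref{item-A} applied to $y$ and $d-2$
points of $\bu$.  So $dg$ is a linear combination of them.  Since
$a_1(y)\neq0$, we can subtract a member of $\Sym^2A_\bu$ from $g$ to
make it singular at~$y$.
\end{proof}

\begin{lemma}
\label{lem-independent}
Suppose $\by$ is an unnodal set of $d+1$ points, fixed by
$W_{d+1}(2)$.  Then $\by$ imposes independent conditions on $H^0(L)$.
That is, $\dim A_\by=z-2$.
\end{lemma}

\begin{proof}
First we claim that an irreducible curve of $L$-degree $t<d$ contains
at most $t$ points of $\by$.  Otherwise choose $\bu\sset\by$, of size
$d-1$, containing $t$ of them and omitting another one $y$.  Number
the points so that $x_1$ is on the curve and $y=x_d$.  In $Z_\bu$ the
curve has negative degree against $\beta e_1=2\kappa-e_1$.  So the
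divisor in this class contains $y$, and the root $\beta(e_1-e_d)$ is
effective.  This proves the claim.

Now suppose $A'\sset A_\by$ has dimension $z-1$.  Its zero locus $D$ is
a smooth curve near each point of $\by$.  The degrees of the
components of $D$ sum to at most $d$, by the refined B\'ezout theorem
\cite[12.3.1]{Fulton}.  So the claim shows that $D$ is a single curve
of degree $d$.  Being a generically reduced complete intersection, it
is integral, of arithmetic genus~$1$.

For each $i$ there is a section of $2L$ which is singular along
$\by-\{x_i\}$ and does not vanish on $D$.  To see this, write
$\by-\{x_i\}=\bu\cup\{y\}$ and apply
lemma~\ref{lem-bertini}\eqref{item-J-necessary}.  In its first
alternative take $a^2$ with $a\in A_\bu-A'$.  In the second take the
section it provides.  Neither lies in $A'\cdot H^0(L)$, by
lemma~\ref{lem-sections}\eqref{item-ideal}, and by the Koszul complex
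this is the space of sections vanishing on $D$.  Comparing degrees, our
section cuts out $2\sum_{j\neq i}x_j$.  So the classes $x_i-x_1$ are
$d+1\geq7$ distinct $2$-torsion elements of $\Pic D$.  But there are
at most four such elements.
\end{proof}

\section{The fixed point sets}
\label{sec-fixed}

\noindent
The idea is that lemma~\ref{lem-bertini} gives one quadric for each
pair of points outside a base set of $d-2$ points.  Its existence says
that a certain matrix is symmetric in the corresponding pair of
entries.  The whole matrix is then symmetric, so it comes from a
single quadric.

\begin{proof}[Proof of theorem~\ref{thm-classification}\eqref{item-iff}]
Write $\bu'$ and $\bu$ for the first $d-2$ and $d-1$ points of $\bx$.

Suppose $W_n(2)$ fixes $\bx$.  Set $A=A_{\bu'}$, and take $g$ as in
lemma~\ref{lem-sections}.  For $j\geq d-1$ choose a point of the cone
over $x_j$.  Let $v_j\in A^*$ be evaluation there, and let $\ell_j$ be
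the unique member of $A$ with $d\ell_j=dg$ there.  We regard
$Q\in\Sym^2A$ as a quadratic form on $A^*$, with polarization
$Q':A^*\to A$.  Then $g-Q$ has the same differential at $x_j$ as
$\ell_j-Q'(v_j)$.

Take distinct $j,k\geq d-1$.  By lemma~\ref{lem-independent},
$A_{\bu'\cup\{x_j\}}$ does not vanish at $x_k$.  So
lemmas~\ref{lem-bertini}\eqref{item-J-necessary}
and~\ref{lem-sections}\eqref{item-Bprime} give a $Q$ with
$Q'(v_j)=\ell_j$ and $Q'(v_k)=\ell_k$.  Therefore
\begin{equation}
\label{eq-symmetry}
\ell_j(v_k)=\ell_k(v_j).
\end{equation}
Choose some of the $v_j$, including $v_{d-1}$, to form a basis for
their span.  By \eqref{eq-symmetry} there is a $Q$ with
$Q'(v_j)=\ell_j$ for all of these.  Set $F=g-Q$.  For any $k$,
\eqref{eq-symmetry} shows that $\ell_k-Q'(v_k)$ vanishes on the basis,
so it lies in $A_\bx$.  Thus $F$ has the required differentials.  It
lies in $B_\bu-\Sym^2A_\bu$, hence outside $A_\bx\cdot H^0(L)$ by
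lemma~\ref{lem-sections}\eqref{item-ideal}.  So $\bx$ is dianodal.

Conversely, suppose $\bx$ is dianodal.  Since $\bu$ imposes
independent conditions on $H^0(L)$, we may alter $F$ by a member of
$A_\bx\cdot H^0(L)$ so that $F\in B_\bu$.  The condition $F\notin
A_\bx\cdot H^0(L)$ then reads $F\notin A_\bx\cdot A_\bu$.  In this form
the definition is visibly preserved by the toric moves.  So the whole
orbit of $\bx$ is dianodal.

Write $F=cg+Q$ with $Q\in\Sym^2A_\bu$.  At a point $y\in\bx-\bu$, the
map $a\mapsto da$ is injective on $A_\bu$.  If $c=0$, it follows that
$Q'(v_y)\in A_\bx$, where now $v_y\in A_\bu^*$ is evaluation at $y$.
Then $Q$ vanishes on the span of all the $v_y$, which means $Q\in
A_\bx\cdot A_\bu$.  So $c\neq0$.  Therefore $dg$ depends on the $da_i$
at every $y$, and $\beta$ fixes $\bx$ by
lemma~\ref{lem-bertini}\eqref{item-J-suffices}.  The same holds for
every set in the orbit, so all the Bertini involutions fix $\bx$.  By
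theorem~\ref{thm-generation}, so does $W_n(2)$.
\end{proof}

\section{The case of eleven points}
\label{sec-eleven}

\noindent
We will rule out eleven points by projecting to the plane.  By a {\it
Coble set} we mean an unnodal set of ten points of $\P^2$ fixed by
$W_{10}(2)$.

\begin{lemma}
\label{lem-coble}
If $\bx$ is a Coble set then there is exactly one sextic singular
along $\bx$.  The corresponding divisor $C\in|-2K_X|$ on $X=Z_\bx$ is
smooth and irreducible.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-independent} there is no cubic through $\bx$, and
$v_8,v_9,v_{10}$ form a basis for $A^*$ in the previous proof.  So that
proof shows that $B_\bx$ has dimension~$1$.  Therefore $W_{10}(2)$
permutes the classes of the components of $C$.  By
\eqref{eq-translation}, a class with finite orbit is orthogonal to
each null vector $\kappa+e_j$, so it is a multiple of $\kappa$.  Since
$\kappa$ is not effective, $C$ is reduced and irreducible.  Its
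arithmetic genus is $0$, so it is smooth.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-classification}\eqref{item-ten}]
By passing to a subset we may suppose $n=11$.  In the plane, the
sextic singular along $\bx$ contradicts lemma~\ref{lem-coble} for the
first ten points.

In the other cases we project to a factor of $\P^2\times\P^2$, or from
the point $x_{11}$ of $\P^3$.  This embeds the plane's lattice
isometrically into $P_{11}$, by $h\mapsto h_1$ or $h\mapsto
h_1-e_{11}$.  It sends roots to roots and effective classes to
effective classes, and it is compatible with \eqref{eq-cremona}.  The
plane's Bertini involutions negate unimodular sublattices of $P_{11}$,
so they lie in $W_{11}(2)$.  Therefore the projected set is unnodal
and fixed by its level two subgroup.  This disposes of
$\P^2\times\P^2$.

For $\P^3$ it shows that the images $\bar x_1,\dots,\bar x_{10}$ form
a Coble set.  Let $X$ and $C$ be as in lemma~\ref{lem-coble}.  Take
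coordinates $(t:\xi_1:\xi_2:\xi_3)$ with $x_{11}=(1:0:0:0)$.  We may
take the quartic $F$ to be singular at $x_{11}$, so
$$
F=at^2+2bt+c
$$
with $a,b,c$ forms in $\xi$ of degrees $2,3,4$.  By
lemma~\ref{lem-independent}, at most one quadric contains~$\bx$.

\smallskip
{\it First suppose a quadric contains $\bx$.}  It is irreducible since
no four of the points are coplanar, and smooth at $x_{11}$ by
lemma~\ref{lem-sections}.  So it is $\lambda t+\mu=0$, where $\lambda$
and $\mu$ are coprime of degrees $1$ and $2$.  It does not divide $F$,
so the sextic
$$
R=a\mu^2-2b\lambda\mu+c\lambda^2
$$
is nonzero.  It is singular at each $\bar x_j$.  If $\lambda(\bar
x_j)\neq0$ this is the dianodal condition, and otherwise $\lambda$ and
$\mu$ both vanish at $\bar x_j$.  So $R$ is the sextic of
lemma~\ref{lem-coble}.  It lies in the square of the ideal of the
length~$2$ scheme $\lambda=\mu=0$.  Because $C$ is smooth, this scheme
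must consist of two distinct points among the $\bar x_j$.  So the
quadric is smooth, and each of its two lines through $x_{11}$ contains
another point of $\bx$.  The same holds at every point of $\bx$.  No
three are collinear, so either ruling divides our eleven points into
pairs, which is impossible.

\smallskip
{\it Now suppose no quadric contains $\bx$.}  Then $F$ is singular
along $\bx$.  Near $x_j$ we may change $t$ by a linear form so that
$t(x_j)=0$.  Then $b$ vanishes at $\bar x_j$ and $c$ is singular there.
So the discriminant $b^2-ac$ is singular at every $\bar x_j$.  Suppose
it is zero.  If $a=0$ then $F=c$, and the multiples of $c$ violate the
uniqueness in lemma~\ref{lem-coble}.  If $a\neq0$ then $F$ has a
repeated factor, so its singular locus lies in a quadric.  Therefore
$b^2-ac$ is the sextic of lemma~\ref{lem-coble}.

The blowup of $\P^3$ at $x_{11}$ is the bundle $\P(\cO\oplus\cO(1))$
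over $\P^2$.  Pull it back to $X$.  Along each exceptional curve
$\epsilon=0$, make the elementary transformation $t=\epsilon t'$ and
divide $F$ by $\epsilon^2$.  We obtain a bundle $\P(\cV)\to X$ with
$$
c_1(\cV)\equiv K_X\hbox{ mod $2$},\qquad
c_1(\cV)^2-4c_2(\cV)=1-10=-9,
$$
and a quadratic form on its fibers with discriminant $C$.  This form
vanishes on no fiber, since $C$ is smooth.  So its zero locus is the
double cover $\pi:Y\to X$ branched along $C$, which is a K3 surface.

Let $\zeta$ be the relative anticanonical class of $\P(\cV)$.  Then
$Y$ has class $\zeta-K_X$, and $\zeta^2$ is $-9$ times a fiber.  Also
$\zeta\equiv c_1(\cV)$ mod~$2$, so $\tau=\frac12(\zeta+K_X)|_Y$ lies in
$\Pic Y$.  From these facts and $K_X^2=-1$ one computes
$$
\tau\perp\pi^*\Pic X,\qquad \tau^2=\tfrac14(-18+4-2)=-4.
$$
We finish with the usual argument for producing even sets of nodes.
The lattice $\pi^*\Pic X\oplus\Z\tau$ has rank $12$ and even inner
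products.  A totally isotropic subspace of $H^2(Y,\F_2)$ has dimension
at most $11$.  So some class that is not divisible by $2$ in this
lattice is divisible by $2$ in $\Pic Y$.  It must involve $\tau$ an
odd number of times.  This is because the branch curve is connected,
so that every invariant line bundle on $Y$ descends to $X$.

Thus $\rho=\frac12(\tau+\pi^*\alpha)$ lies in $\Pic Y$ for some
$\alpha\in\Pic X$.  Since $\rho^2$ is even, $\alpha^2\equiv2$ mod~$4$.
Every such class mod~$2$ contains a root, because $W_{237}$ surjects
to the orthogonal group of $E_{10}/2E_{10}$ (see \cite{Allcock}).  So we
may take $\alpha$ to be a root.  Then $\rho^2=-2$, so one of $\pm\rho$
is effective by Riemann--Roch.  Its pushforward $\pm\alpha$ is
effective too, contrary to the unnodality of a Coble set.
\end{proof}

\section{The case of two twisted cubics}
\label{sec-chords}

\noindent
A parametrized rational plane sextic is a triple of binary sextic
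forms.  Up to changes of coordinates on $\P^1$ and $\P^2$, these form
an irreducible family of dimension $9$, defined over $\Q$.  We call a
sextic {\it generic} if it lies on no proper subvariety defined over
$\Q$.  A generic sextic has ten ordinary nodes $\xi^1,\dots,\xi^{10}$,
no three of them collinear \cite[\S3]{CaD}.  Let $\theta_j$ be the
binary quadratic form vanishing at the two parameter values of
$\xi^j$.  It is a point of $\Sym^2\P^1=\P^2$.  So the sextic
determines ten points
\begin{equation}
\label{eq-ten-points}
x_j=(\xi^j,\theta_j)\in\P^2\times\P^2 .
\end{equation}
We write $\mathcal G$ for the collection of all the sets obtained this
way from generic sextics, with any numbering of the nodes.

\begin{lemma}[Paired sextics]
\label{lem-pairing}
$\mathcal G$ consists of the sets of common chords of generic pairs of
twisted cubics.  In particular it is preserved by exchanging the two
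factors of $\P^2\times\P^2$.
\end{lemma}

\begin{proof}
By the Hilbert--Burch theorem, a general triple of binary sextics is
the triple of $2\times2$ minors of a general $2\times3$ matrix of
binary cubics, unique up to row operations.  Embed $\P^1$ as a twisted
cubic $T$.  The entries become linear forms on $\P^3$, so the minors
define a second twisted cubic $T'$, disjoint from $T$.  This is a
birational correspondence between sextics and pairs $(T,T')$.

The three minors define the map $\P^3-T'\to\Sym^2T'$ that sends a
point to the chord of $T'$ through it.  Its restriction to $T$ is our
sextic.  So two points of $T$ have the same image just if they span a
chord of $T'$.  The $j$th common chord is therefore $\xi^j$ in
$\Sym^2T'$ and $\theta_j$ in $\Sym^2T$.  Exchanging $T$ and $T'$
preserves genericity.
\end{proof}

It follows that no three $\theta_j$ are collinear either, so
\eqref{eq-cremona} can be applied to any member of $\mathcal G$.

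\begin{lemma}
\label{lem-cremona-chords}
The transformation \eqref{eq-cremona} preserves $\mathcal G$.
\end{lemma}

\begin{proof}
Put $\xi^1,\xi^2,\xi^3$ at the coordinate points.  Then the
parametrization is
$$
(\rho_1\theta_2\theta_3:\theta_1\rho_2\theta_3:\theta_1\theta_2\rho_3)
=(\rho_1/\theta_1:\rho_2/\theta_2:\rho_3/\theta_3)
$$
for some binary quadratic forms $\rho_i$.  The map $\xi\mapsto1/\xi$
exchanges the $\rho_i$ with the $\theta_i$.  So it produces another
sextic, which is generic since the first can be recovered from it up
to finitely many choices.  Its nodes are the coordinate points, with
quadratic forms $\rho_1,\rho_2,\rho_3$, and the points $1/\xi^j$ for
$j\geq4$, with the same forms $\theta_j$ as before.

Fix $j\geq4$ and write $\xi=\xi^j$.  Let $\eta$ and $\eta'$ be the
coordinates of $\theta_j$ in the bases
$\theta=(\theta_1,\theta_2,\theta_3)$ and
$\rho=(\rho_1,\rho_2,\rho_3)$.  We must show $\eta'=\eta/\xi$, up to a
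scalar.  Let $s,t$ be the roots of $\theta_j$.  Then $\eta$ and
$\eta'$ are the cross products $\theta(s)\times\theta(t)$ and
$\rho(s)\times\rho(t)$.  Since $s$ and $t$ both map to $\xi$, the
vectors $\rho(s)$ and $\rho(t)$ are proportional to the coordinatewise
products $\xi\theta(s)$ and $\xi\theta(t)$.  So
$$
\eta'=(\xi_2\xi_3\eta_1:\xi_1\xi_3\eta_2:\xi_1\xi_2\eta_3)=\eta/\xi,
$$
as required.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-chords}]
First take $\bx\in\mathcal G$.  Renumbering, exchanging the factors
and \eqref{eq-cremona} generate $W_{337}$.  By the two lemmas, no
sequence of these moves leads to three collinear points in either
factor.  So $\bx$ is unnodal.

A chord of a twisted cubic is cut out by two linear forms, each
depending linearly on the corresponding point of $\P^2$.  Given a
chord of $T'$ and a chord of $T$, let $F$ be the determinant of the
four linear forms.  This is a section of $2L=\cO(2,2)$, which vanishes
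just when the chords meet.  In an affine chart of the Grassmannian,
the two chords are $2\times2$ matrices $m'(\xi)$ and $m(\eta)$, and $F$
is a unit times $\det\bigl(m'(\xi)-m(\eta)\bigr)$.  The two surfaces
of chords are transverse, by Kleiman's theorem.  So the entries of
$m'-m$ are local coordinates at each $x_j$, and $F$ has an ordinary
double point there.

Suppose $F\in A_\bx\cdot H^0(L)$.  Then $F\in\Sym^2A_\bx$, by the proof
of lemma~\ref{lem-sections}\eqref{item-ideal}.  Because the double
points are ordinary, $A_\bx$ contains local coordinates at each of
them.  So a linear section of $Z$ has ten isolated points, which is
impossible since $Z$ has degree~$6$.  Therefore $\bx$ is dianodal, and
$W_{10}(2)$ fixes it by theorem~\ref{thm-classification}.

The orbit of $\bx$ is thus a finite collection of point sets, permuted
by the moves.  This remains true, with all of the moves still defined,
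when $(T,T')$ varies in a Zariski open set.  So the conclusions hold
for general pairs as well as generic ones.  Finally, $\bx$ determines
the sextic by lemma~\ref{lem-coble}, so there are nine moduli.
\end{proof}

\end{document}
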